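\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\bW}{{\mathbf W}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cZ}{{\mathcal Z}}

\begin{document}
\title{Short Proofs for Reconstruction of Strings\\ from a Noisy Substrings Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the reconstruction of a binary string from its length-$L$ substrings when some of them are lost or contain substitutions. The main result of Marcovich and Yaakobi is that both models admit codes whose rate approaches 1, with $L$ logarithmic in the string length. We give a short, self-contained proof with the same parameters. The Lov\'asz local lemma is replaced by a greedy construction that needs only the union bound and Markov's inequality, and that is itself a polynomial-time encoder. The analysis of the stitching algorithm is replaced by a count of gaps. One ingredient of the original result, the reconstruction theorem for losses, is false as stated. We give a counterexample of length 11 and restore the theorem with one more constraint, which costs no rate. We also give a short proof of their encoding theorem for a single redundancy bit.
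\end{abstract}

\section{Introduction}\label{sec:intro}

A sequencing device does not read a DNA strand in one piece. It reports short substrings, called \emph{reads}, without their positions, and the strand has to be assembled from their overlaps. In DNA storage the strand may be chosen from a code, and the question is how much rate must be given up to make the assembly unambiguous.

In the basic model, the reads are all the length-$L$ substrings of a length-$n$ string. Ukkonen~\cite{Ukk} showed that they determine the string if no substring of length $L-1$ repeats. For $L=\lceil a\log n\rceil$ with $a>1$, there are reconstruction codes whose rate approaches 1~\cite{GM,EGYM}. Gabrys and Milenkovic~\cite{GM} also studied missing and corrupted reads. Marcovich and Yaakobi~\cite{MY} continued this study, and their main result is that the rate can still approach 1 in both of these models. For each model it consists of a counting theorem for a family of constrained strings \cite[Ths.~12 and~19]{MY} and a reconstruction theorem for that family \cite[Ths.~6 and~16]{MY}. It is complemented by an encoder with one redundancy bit \cite[Th.~25]{MY}.

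The counting theorems are proved in~\cite{MY} by the asymmetric Lov\'asz local lemma, as are related results in~\cite{EGYM,YP}. Wei, Schwartz, and Ge~\cite{WSG} gave a constructive proof of \cite[Th.~19]{MY}, using an encoder with several stages that relies on robust positioning sequences. Bar-Lev et al.~\cite{BKLY} gave a simple general method for encoding with one redundancy bit, whose running time is bounded on average.

In this paper we prove the main result of~\cite{MY} from first principles.
\begin{itemize}
\item Both counting theorems follow, as stated, from one short lemma (Lemma~\ref{lem:greedy}). It needs no dependency graph, and it also supplies a polynomial-time encoder for both families.
\item The reconstruction theorem for losses, \cite[Th.~6]{MY}, cannot be proved as stated, because it is false (Example~\ref{ex:counter}). We show that its constraints determine the \emph{order} of the reads, and that one further constraint determines their overlaps (Theorem~\ref{th:loss}). The resulting codes have rate approaching 1 on the entire parameter range claimed in~\cite{MY}.
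\item The encoder with one redundancy bit is obtained without markers, elimination, or expansion. It works for a smaller $L$, in worst-case polynomial time (Theorem~\ref{th:onebit}).
\end{itemize}
The proof of \cite[Th.~16]{MY} is already short, and we include it for completeness. We do not treat the alternative construction of \cite[Th.~27]{MY}, which calls the decoder of \cite[Th.~6]{MY} as a subroutine.

Several of the ideas have earlier sources. Building a string from left to right while keeping the weight of upcoming violations small is the method of Miller~\cite{Mil} and of Rosenfeld and Shen~\cite{RS}, who use it to produce one infinite sequence. Rosenfeld~\cite{Ros} replaces the local lemma by a counting argument, and thresholds on conditional probabilities appear in Beck's work~\cite{Beck}. Lemma~\ref{lem:greedy} is a block version of these ideas. The encoder of Theorem~\ref{th:onebit} is Cover's enumerative coding~\cite{Cov} with a union bound in place of exact counts. This technique was used for edit-correcting codes in~\cite{GSY,List}, and only its application is ours.

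Section~\ref{sec:def} fixes the notation. Section~\ref{sec:loss} treats lost reads, Section~\ref{sec:err} treats erroneous reads, and Section~\ref{sec:concl} concludes.

\section{Definitions and Preliminaries}\label{sec:def}

Let $\Sigma=\{0,1\}$. Logarithms are binary, $\circ$ is concatenation, and $d_H$ is the Hamming distance. The \emph{rate} of $\mathcal C\subseteq\Sigma^n$ is $(\log|\mathcal C|)/n$. For $\bx\in\Sigma^n$ we write $\bx_{i,\ell}=(x_i,\dots,x_{i+\ell-1})$ for its \emph{$\ell$-substring} at position $i$. With $N=n-L+1$, the \emph{$L$-multispectrum} of $\bx$ is the multiset $\{\bx_{1,L},\dots,\bx_{N,L}\}$.

\begin{definition}
A string $\bx$ is \textbf{$(L,d)$-substring distant} if $d_H(\bx_{i,L},\bx_{j,L})\ge d$ for all $i\ne j$, and \textbf{$L$-substring unique} if this holds for $d=1$. The $(L,d)$-substring distant strings of length $n$ form the set $\cZ_n(L,d)$.
\end{definition}

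Both properties are preserved when $L$ increases. All our constraints compare pairs of substrings, so we name such a comparison.

\begin{definition}
Fix $n$, $L$, and $d$. A \textbf{test} is a triple $(i,j,\ell)$ with $1\le\ell\le L$ and $1\le i<j\le n-\ell+1$. A string $\bx$ \textbf{fails} the test if $d_H(\bx_{i,\ell},\bx_{j,\ell})<d$, and otherwise \textbf{passes} it. The test \textbf{ends} at position $j+\ell-1$, and its \textbf{weight} is
\[
2^{-\ell}\sum_{r<d}\binom{\ell}{r}\le 2^{-\ell}(\ell+1)^{d-1}.
\]
\end{definition}

The next observation is standard (see, e.g.,~\cite{YP,RS}). It holds even when the two substrings overlap.

\begin{claim}\label{cl:uniform}
Let $(i,j,\ell)$ be a test. Fix the first $k$ bits of $\bx$ and choose the others uniformly at random. Among the difference bits $x_{i+h}\oplus x_{j+h}$, $0\le h<\ell$, those with $j+h\le k$ are fixed, and the others are independent and uniform. In particular, if $k<j$, the test fails with probability equal to its weight.
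\end{claim}
\begin{IEEEproof}
Reveal $\bx$ from left to right. When a random bit $x_{j+h}$ is revealed, $x_{i+h}$ and all earlier difference bits are already known.
\end{IEEEproof}

\section{Reconstruction from Lost Reads}\label{sec:loss}

As in~\cite{MY}, stored strings in this section are $L$-substring unique, so each read has one position. Let $\cB_{L,t}(\bx)$ consist of the sets $U$ obtained by deleting at most $t$ members of the $L$-multispectrum of $\bx$. The members of $U$ are the \emph{reads}. The goal is to recover $\bW_1(U)$, the substring of $\bx$ that begins with the leftmost read and ends with the rightmost one. We call $\bx$ \emph{$(L,t)$-reconstructible} if, for each $U\in\cB_{L,t}(\bx)$, every $L$-substring unique $\by\in\Sigma^n$ with $U\in\cB_{L,t}(\by)$ gives the same string $\bW_1(U)$ as $\bx$ does.

\subsection{The Constraints}

Assume $t\le L-2$ and $n\ge L+t$, without which Constraint~3 below cannot hold. Put
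\[
\ell_1=L-1-\lfloor t/3\rfloor,\quad \ell_2=L-1-\lceil 2t/3\rceil,
\]
and $\ell_3=L-1-t$. A substring is \emph{initial} if it starts at a position at most $t+1$, and \emph{final} if it ends at a position at least $n-t$.

\begin{definition}\label{def:constraints}
Consider the following constraints on $\bx\in\Sigma^n$.
\begin{enumerate}
\item No $\ell_1$-substring occurs twice.
\item No initial or final $\ell_2$-substring occurs at another position.
\item No initial $\ell_3$-substring equals a final one.
\item $\bx_{i,\ell_3}\ne\bx_{j,\ell_3}$ whenever $0<j-i\le t$.
\end{enumerate}
Let $\cD_n(L,t)$ be the set of strings that satisfy Constraints~1--3, and $\cD^*_n(L,t)$ the subset that also satisfies Constraint~4.
\end{definition}

The set $\cD_n(L,t)$ is the code of~\cite{MY}, and Constraint~4 is the constrained de Bruijn property of~\cite{CEKVVY}. According to \cite[Th.~6]{MY}, every string of $\cD_n(L,t)$ is $(L,t)$-reconstructible. This fails even when only codewords are compared.

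\begin{example}\label{ex:counter}
Let $n=11$, $L=6$, and $t=2$, so that $\ell_1=5$ and $\ell_2=\ell_3=3$. Take
\[
\bx=11100000101,\qquad \by=11100001011 .
\]
Their $3$-substrings are, in order,
\begin{align*}
\bx:&\quad 111,110,100,\ \ 000,000,000,\ \ 001,010,101,\\
\by:&\quad 111,110,100,\ \ 000,000,001,\ \ 010,101,011.
\end{align*}
In each string only $000$ repeats, and it is neither initial nor final. This gives Constraints~2 and~3. A repeated $5$-substring would have to be $00000$, which occurs at most once. Hence $\bx,\by\in\cD_{11}(6,2)$. The set
\[
U=\{111000,\ 110000,\ 000010,\ 000101\}
\]
occurs in $\bx$ at positions $1,2,5,6$ and in $\by$ at positions $1,2,4,5$. It therefore lies in both $\cB_{6,2}(\bx)$ and $\cB_{6,2}(\by)$. However, $\bW_1(U)$ is $11100000101$ for $\bx$ and $1110000101$ for $\by$.
\end{example}

The proof of \cite[Claim~9]{MY} overlooks that two reads may overlap in more than one way, as $110000$ and $000010$ do here. Constraint~4 removes this ambiguity.

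\subsection{Uniqueness of the Reconstruction}

\begin{theorem}\label{th:loss}
Let $\bx\in\cD_n(L,t)$ and $U\in\cB_{L,t}(\bx)$. Let $\by$ be an $L$-substring unique string of length at most $n$ that contains every read of $U$. Then the reads occur in the same order in $\bx$ and in $\by$. If $\bx\in\cD_n^*(L,t)$, they also have the same relative positions. Hence every string of $\cD_n^*(L,t)$ is $(L,t)$-reconstructible.
\end{theorem}

We show that a wrong order would need more than $t$ losses. List the reads in the order in which they occur in $\by$. A pair $(\bu,\bv)$ of consecutive reads in this list is a \emph{link}, and its \emph{gap} $g$ is the number of $L$-substrings of $\by$ strictly between them. Since $|U|\ge N-t$, the gaps sum to at most $t$. The last $L-1-g$ bits of $\bu$ are the first $L-1-g$ bits of $\bv$. So if $\bu=\bx_{i,L}$ and $\bv=\bx_{j,L}$, then
\begin{equation}\label{eq:link}
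\bx_{i+g+1,\,L-1-g}=\bx_{j,\,L-1-g}.
\end{equation}
The link is \emph{false} if $\bv$ is not the next read after $\bu$ in $\bx$.

\begin{claim}\label{cl:false}
Let $(\bu,\bv)$ be a false link with gap $g$.
\begin{enumerate}
\item[(a)] $g>t/3$.
\item[(b)] If $\bu$ is the rightmost read in $\bx$, or $\bv$ is the leftmost, then $g>2t/3$.
\item[(c)] The two conditions in (b) cannot both hold.
\end{enumerate}
\end{claim}
\begin{IEEEproof}
Suppose that $j=i+g+1$. Then $\bu$ and $\bv$ together cover the same string in $\bx$ as in $\by$. As the link is false, some read lies between them in $\bx$, and hence also in $\by$, which is impossible. So the two sides of (\ref{eq:link}) are at different positions of $\bx$.

Constraint~1 now gives $L-1-g<\ell_1$, which implies (a). In case (b), the left side of (\ref{eq:link}) is final or the right side is initial. Constraint~2 then gives $L-1-g<\ell_2$, so $g>2t/3$.

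Suppose that both conditions hold. The numbers of losses at the two ends of $\bx$ are $\alpha=j-1$ and $\beta=N-i$, and $\alpha+\beta\le t$. Let $h=\max\{0,\beta-g\}\le t-g$. Dropping the first $h$ bits on both sides of (\ref{eq:link}) leaves at least $\ell_3$ bits, so
\[
\bx_{i+g+1+h,\,\ell_3}=\bx_{j+h,\,\ell_3}.
\]
The right side is initial, since $j+h\le\alpha+\beta+1$. The left side is final, since it ends at a position at least $N+\ell_3=n-t$. This contradicts Constraint~3.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:loss}]
By (a), there are at most two false links. Cutting the list at them leaves pieces whose reads are consecutive in $\bx$. If there is one false link, the two pieces are swapped, contrary to (c). If there are two, the three pieces are in a wrong order, so the first or the last piece of $\bx$ is out of place. Then (b) applies to one of the two links, and their gaps sum to more than $t/3+2t/3=t$. Hence no link is false, and the orders agree.

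For every link we now have $j=i+g'+1$ with $0\le g'\le t$. The two sides of (\ref{eq:link}) have length at least $\ell_3$, and their positions differ by $|g-g'|\le t$. Constraint~4 forces $g=g'$.
\end{IEEEproof}

The theorem also yields a polynomial-time decoder for $\cD^*_n(L,t)$. Merge reads that overlap in at least $\ell_1$ bits. By Constraint~1 these merges are correct, and they leave at most three pieces, since at most two bursts of losses are longer than $t/3$. Try the at most $6(t+1)^2$ ways to order the pieces and join them with overlaps of $\ell_3$ to $L-1$ bits. One outcome is $\bW_1(U)$. By Theorem~\ref{th:loss}, no other outcome is $L$-substring unique and of length at most $n$.

\subsection{Cardinality Analysis}

The next theorem contains \cite[Th.~12]{MY}. Together with Theorem~\ref{th:loss}, it gives $(L,t)$-reconstructible codes of rate approaching 1 for all the parameters claimed there.

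\begin{theorem}\label{th:rateD}
Fix $b\ge0$ and $a>\max\{1+b/3,\,2b/3\}$. Let $t=b\log n+o(\log n)$ and $L=\lceil a\log n\rceil+\lfloor t/3\rfloor+1$. Then the rate of $\cD^*_n(L,t)$, and hence that of $\cD_n(L,t)$, approaches 1. This rate is attained by a polynomial-time encoder.
\end{theorem}

The proof rests on the following lemma, which spends one bit of redundancy per block of $L$ bits.

\begin{lemma}\label{lem:greedy}
Let $T$ be a set of tests. Suppose that for every position, the tests of $T$ that end there have total weight at most $1/(16L)$. Then at least $2^{(L-1)\lfloor n/L\rfloor}$ strings of length $n$ pass all tests of $T$. Messages of $(L-1)\lfloor n/L\rfloor$ bits can be encoded into such strings, and decoded, in time $4^L\operatorname{poly}(n)$.
\end{lemma}
\begin{IEEEproof}
We build the string in blocks of $L$ bits. The \emph{risk} of a string of whole blocks is the probability that, when a uniformly random block is appended, some test of $T$ ending in the new block fails. Call the string \emph{safe} if it passes all tests of $T$ that end inside it and its risk is at most $1/4$. By Claim~\ref{cl:uniform} and the union bound, the empty string has risk at most $1/16$, so it is safe.

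Let $\bp$ be safe and let $\bz$ be a random block. With probability at most $1/4$, some test ending in $\bz$ fails. A test $(i,j,\ell)$ ending in the block after $\bz$ has $j>|\bp|$, because $\ell\le L$. By Claim~\ref{cl:uniform} and the union bound, the expected risk of $\bp\circ\bz$ is therefore at most $L/(16L)=1/16$. By Markov's inequality, this risk exceeds $1/4$ with probability at most $1/4$. Hence $\bp\circ\bz$ is safe for at least $2^{L-1}$ blocks $\bz$.

For each of the first $\lfloor n/L\rfloor$ blocks, the encoder lists these choices lexicographically and selects one using $L-1$ message bits. If $L$ does not divide $n$, it appends one more safe choice and truncates to length $n$. The decoder recomputes the lists. Each list is found by examining all $4^L$ pairs of blocks.
\end{IEEEproof}

When $L=\Theta(\log n)$, the running time is polynomial and the rate is at least $(1-1/L)(1-L/n)$, which approaches 1.

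\begin{IEEEproof}[Proof of Theorem~\ref{th:rateD}]
Take $d=1$. Let $T$ consist of all tests $(i,j,\ell_2)$, and of the tests $(i,j,\ell_3)$ with $i\le t+1$ or $j-i\le t$. Since $\ell_2\le\ell_1$, a string that passes them satisfies all four constraints. We have
\begin{align*}
\ell_2&=(a-b/3+o(1))\log n,\\
\ell_3&=(a-2b/3+o(1))\log n.
\end{align*}
As $a-b/3>1$ and $a-2b/3>0$, the tests ending at any one position have total weight at most
\[
n2^{-\ell_2}+(2t+1)2^{-\ell_3}\le n^{-\Omega(1)}.
\]
This is below $1/(16L)$ for large $n$, so Lemma~\ref{lem:greedy} applies.
\end{IEEEproof}

\section{Reconstruction from Erroneous Reads}\label{sec:err}

In this model the decoder receives a multiset $U=\{\bu_1,\dots,\bu_N\}$ without its indices. Here $d_H(\bu_i,\bx_{i,L})\le s$ for all $i$, and $\bu_i\ne\bx_{i,L}$ for at most $t$ values of $i$. Place each $\bu_i$ at position $i$ and take the majority at every coordinate, with ties resolved to $0$. The resulting string is $\bW_2(U)$, and $\bx$ is \emph{$(L,t,s)$-reconstructible} if $\bW_2(U)$ can be recovered from every such $U$.

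\subsection{Reconstruction Algorithm}

The following theorem and its proof are from \cite[Th.~16]{MY}.

\begin{theorem}\label{th:err}
For every $t$, all strings of $\cZ_n(L-1,4s+1)$ are $(L,t,s)$-reconstructible.
\end{theorem}
\begin{IEEEproof}
Draw an arc from $\bu_i$ to $\bu_j$ if the last $L-1$ bits of $\bu_i$ and the first $L-1$ bits of $\bu_j$ are at distance at most $2s$. These two strings are within distance $s$ of $\bx_{i+1,L-1}$ and $\bx_{j,L-1}$, respectively. By the triangle inequality, the arc is present exactly when $j=i+1$. The graph is thus a directed path, which reveals the indices and hence $\bW_2(U)$.
\end{IEEEproof}

\subsection{Cardinality Analysis of Substring Distant Strings}

The next theorem contains \cite[Th.~19]{MY}. With $d=4s+1$, it completes the main result for erroneous reads.

\begin{theorem}\label{th:rateZ}
Fix $d\ge1$ and $a>1$, and let $L=\lceil a\log n\rceil$. Then the rate of $\cZ_n(L,d)$ approaches 1, and this rate is attained by a polynomial-time encoder. The same holds for $L=\lceil\log n+d\log\log n\rceil+d+4$.
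\end{theorem}
\begin{IEEEproof}
Let $T$ consist of all tests $(i,j,L)$. Those ending at one position have total weight at most $n2^{-L}(L+1)^{d-1}$. Lemma~\ref{lem:greedy} therefore applies once $2^L\ge16n(L+1)^d$. Both values of $L$ satisfy this for large $n$; for the second, use $L+1\le2\log n$.
\end{IEEEproof}

For comparison, the encoder of~\cite{WSG} uses $L=\log n+(6d+7)\log\log n+O(1)$.

\subsection{Encoding with a Single Redundancy Bit}

The encoder of \cite[Th.~25]{MY} uses $L=2\log n+2(d-1+\epsilon)\log\log n$ with $\epsilon>0$. The next theorem covers this value. It also reaches the length at which \cite[Lem.~18]{MY} proves only that such a code exists.

\begin{theorem}\label{th:onebit}
Fix $d\ge1$. For large $n$ and
\[
L\ge\lceil2\log n+(d-1)\log\log n\rceil+2(d-1),
\]
there is an injective map $\Sigma^{n-1}\to\cZ_n(L,d)$ that can be computed and inverted in polynomial time.
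\end{theorem}
\begin{IEEEproof}
It suffices to treat the smallest such $L$. For large $n$ it satisfies $L+1\le4\log n$, and so $2^L\ge n^2(L+1)^{d-1}$. Let $f(\bx)$ be the number of tests $(i,j,L)$ that $\bx$ fails. For a string $\bp$ of length $k\le n$, define
\[
F(\bp)=\sum_{\bx\in\Sigma^n:\ \bx_{1,k}=\bp}\bigl(1-f(\bx)\bigr).
\]
Then $F(\bp)=F(\bp\circ0)+F(\bp\circ1)$ for $k<n$. There are at most $n^2/2$ tests, each of weight at most $n^{-2}$, so $F$ is at least $2^{n-1}$ on the empty string.

The function $F$ can be computed in polynomial time, one test at a time. If $\bp$ fixes $m$ of the difference bits of a test, and $w$ of these are ones, then by Claim~\ref{cl:uniform} exactly
\[
2^{\,n-k-(L-m)}\sum_{r<d-w}\binom{L-m}{r}
\]
extensions of $\bp$ fail that test.

View the message as an integer $M$ with $1\le M\le2^{n-1}$. Start with the empty $\bp$ and repeat the following step $n$ times. If $M\le F(\bp\circ0)$, append $0$. Otherwise, subtract $F(\bp\circ0)$ from $M$ and append $1$. Each step preserves $1\le M\le F(\bp)$, whatever the sign of $F(\bp\circ0)$. The output $\bx$ and the last value of $M$ thus satisfy $1\le M\le1-f(\bx)$. Hence $f(\bx)=0$, that is, $\bx\in\cZ_n(L,d)$, and $M=1$. The message is recovered as
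\[
1+\sum_{k:\,x_k=1}F(\bx_{1,k-1}\circ0).
\]
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

The codes of rate approaching 1 in~\cite{MY} can be obtained by a greedy choice of blocks, with the original parameters in both noise models. For lost reads, the original constraints determine the order of the reads but not their overlaps, and a fourth constraint corrects this at no cost in rate. Our encoders run in polynomial time, but the degree is high, and it would be useful to lower it. We also leave open whether \cite[Th.~27]{MY} needs an analogue of the fourth constraint.

\end{document}
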